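# A short proof of Bichon's theorem on quantum automorphism groups of finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bichon's theorem, which presents the universal compact quantum group acting on a finite graph by generators and relations. The relations say exactly that a matrix and its transpose are both endomorphisms of the graph, with coefficients in a noncommutative algebra. The Hopf structure and the action follow formally from this. The universal property needs one further inequality. We do not assume Wang's theorem on quantum permutation groups, which comes out as the case of a graph without edges.

## 1. The theorem

Algebras are complex and unital, and homomorphisms and antihomomorphisms preserve units. Maps are applied to matrices entry by entry. A *partition of unity* is a finite family $(p_k)$ with $p_kp_l=\delta_{kl}p_k$ and $\sum_kp_k=1$. For square matrices $u,v$ of the same size, put
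$$(u\odot v)_{ik}=\sum_j u_{ij}\otimes v_{jk}.$$
For a finite set $Y$, let $e_y\in C(Y)$ be the indicator function of $y$. We view $C(Y)\otimes B$ as the algebra of $B$-valued functions on $Y$.

Fix a finite graph $\mathcal G=(V,E)$ with $n$ vertices and $E\subseteq V\times V$. Edges are directed and loops are allowed. If $E=\emptyset$, all conditions on $C(E)=0$ are vacuous. The source and target maps induce homomorphisms $s_*,t_*:C(V)\to C(E)$.

Let $B$ be a compact quantum group, with dense Hopf $*$-algebra of representative functions $B^o$. An *action* of $B$ on a finite set $Y$ is a $*$-homomorphism $C(Y)\to C(Y)\otimes B^o$ that is a coaction. An *action on $\mathcal G$* consists of actions $\alpha$ on $V$ and $\beta$ on $E$ such that
$$\beta(s_*f\cdot t_*g)=(s_*\otimes\mathrm{id})\alpha(f)\cdot(t_*\otimes\mathrm{id})\alpha(g)\qquad(f,g\in C(V)).\tag{$\star$}$$
This is the diagram of [Bi1, Definition 3.1], evaluated at $f\otimes g$.

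Let $A^o$ be the universal algebra generated by the entries of a matrix $X=(X_{ik})_{i,k\in V}$ with the following relations.

- **(R1)** Every row and every column of $X$ is a partition of unity.
- **(R2)** $X_{ik}X_{jl}=X_{jl}X_{ik}=0$ if exactly one of $(i,j)$ and $(k,l)$ is an edge.
- **(R3)** $X_{ik}X_{jl}=X_{jl}X_{ik}$ if both are edges.
- **(R4)** $\sum_{(k,l)\in E}X_{ik}X_{jl}=1=\sum_{(k,l)\in E}X_{ki}X_{lj}$ for every edge $(i,j)$.

These are relations (3.1)–(3.4) of [Bi1], with an evident misprint in (3.3) corrected.

**Theorem** (Bichon [Bi1, Theorem 3.2]).

1. *$A^o$ is a unitarizable Hopf $*$-algebra with*
$$X_{ik}^*=X_{ik},\qquad \Delta(X)=X\odot X,\qquad \varepsilon(X)=I,\qquad S(X)=X^t.$$
2. *Its enveloping $C^*$-algebra $A$ acts on $\mathcal G$ by*
$$\alpha(e_k)=\sum_{i\in V}e_i\otimes X_{ik},\qquad \beta(e_{(k,l)})=\sum_{(i,j)\in E}e_{(i,j)}\otimes X_{ik}X_{jl}.$$
*For every action $(\alpha',\beta')$ of a compact quantum group $B$ on $\mathcal G$, there is a unique morphism $\phi:A\to B$ of compact quantum groups with $(\mathrm{id}\otimes\phi)\alpha=\alpha'$ and $(\mathrm{id}\otimes\phi)\beta=\beta'$. The spectrum of $A$ is the group $\operatorname{Aut}(\mathcal G)$.*

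We quote two foundational facts. Both are also background in [Bi1, §2], and neither concerns graphs or permutations.

- **(F1)** Every compact quantum group has a Haar state $h$, which satisfies $(h\otimes\mathrm{id})\Delta(x)=h(x)1$ [VD, Wo].
- **(F2)** Let a Hopf $*$-algebra $H$ be generated as an algebra by the entries of a unitary matrix $X$ with $\Delta(X)=X\odot X$. Then $H$ is unitarizable, and its enveloping $C^*$-algebra is a compact quantum group whose algebra of representative functions is $H$ [DK, §§2 and 4].

## 2. Earlier proofs and what is new

Bichon starts from Wang's theorem [Wa, Theorem 3.1], which is the case $E=\emptyset$. He checks by expansion that $\Delta$ respects (R2), (R3) and (R4). He then verifies that $\beta$ is a homomorphism and expands both sides of $(\star)$. For universality he applies Wang's theorem to $V$ and to $E$, and recovers the relations one family at a time.

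Later work shortens or reinterprets parts of this argument.

- Schmidt and Weber [ScW, §3.1] show that (R4) is redundant.
- Relation (R2) can be replaced by Banica's condition that $X$ commute with the adjacency matrix [Ba; ScW, §3.3]. For simple graphs, Speicher and Weber [SpW] treat (R2) and (R3) together as partial commutation relations. Writing such relations as intertwiner conditions shortens the check of the coproduct.
- Faroß [Fa] defines a quantum group from two magic unitaries intertwined by the incidence matrices. He identifies it with Bichon's in a separate theorem [Fa, Theorem 4.3].
- Culf, van Dobben de Bruyn, Vernooij and Zeman [CDVZ] study quantum endomorphism monoids of relational structures. They construct a generalization of Bichon's quantum group inside Wang's by checking that $\Delta$ preserves the added relations [CDVZ, Lemma 4.10].
- The nonformal point in Wang's theorem is that the matrix of any action has column sums $1$. Bhowmick, Skalski and Sołtan [BSS, Lemma 3.4] prove this by induction over the level sets of an invariant measure. An algebraic version is in [Bi2].

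The simplest complete proof I know from the literature is Bichon's with these improvements. What is new here is a proof that replaces its separate verifications as follows.

| Step | Earlier route | This paper |
|---|---|---|
| Coproduct | Wang's construction, then a check of the added relations | Endomorphisms compose |
| $\beta$ is a homomorphism satisfying $(\star)$ | Computations with coefficients | Factor a homomorphism through a quotient (Lemma 1) |
| $\beta$ is a coaction | Expansion of $\Delta$ on its coefficients | Uniqueness in Lemma 1 |
| Universality | Wang's theorem, then each family of relations | Lemma 1 and the antipode |
| Column sums | Induction over level sets | One inequality (Lemma 2) |

In particular, we never expand the coproduct of a product of generators.

Several ideas are borrowed. Composition of quantum families of maps is from Sołtan [So]. Conditions (a) and (b) below are, for projections, those defining the quantum homomorphisms of Abramsky, Barbosa, de Silva and Zapata [ABSZ], who also show that these compose. Equations (1) are incidence relations as in [Fa]. Comparing the weights of an invariant measure is the idea of [BSS].

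## 3. Two lemmas

Let $B$ be any algebra. A matrix $u\in M_V(B)$ defines a linear map
$$\alpha_u:C(V)\to C(V)\otimes B,\qquad e_k\mapsto\sum_i e_i\otimes u_{ik}.$$
Evaluating at the vertex $i$ gives a map $u_i:C(V)\to B$, $e_k\mapsto u_{ik}$. Thus $\alpha_u$ is a homomorphism if and only if every $u_i$ is one, that is, if and only if every row of $u$ is a partition of unity.

Call $u$ an **endomorphism** of $\mathcal G$ over $B$ if $\alpha_u$ is a homomorphism and there is a homomorphism $\beta_u:C(E)\to C(E)\otimes B$ such that $(\alpha_u,\beta_u)$ satisfies $(\star)$. Call $\beta_u$ a **lift** of $u$. For homomorphisms, $(\star)$ is equivalent to
$$\beta_u\,r=(r\otimes\mathrm{id})\,\alpha_u\qquad\text{for }r=s_*\text{ and }r=t_*.\tag{1}$$
Indeed, take $g=1$ or $f=1$ for one direction, and multiply the two equations for the other.

**Lemma 1.** *A matrix $u$ is an endomorphism if and only if*

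- **(a)** *every row is a partition of unity, and*
- **(b)** *for every edge $(i,j)$, all entries of row $i$ commute with all entries of row $j$, and $u_{ik}u_{jl}=0$ whenever $(k,l)\notin E$.*

*The lift is then unique, and $\beta_u(e_{(k,l)})=\sum_{(i,j)\in E}e_{(i,j)}\otimes u_{ik}u_{jl}$.*

*Proof.* Condition (a) says that $\alpha_u$ is a homomorphism, so assume it. The restriction map
$$q:C(V)\otimes C(V)\to C(E),\qquad f\otimes g\mapsto s_*f\cdot t_*g,$$
is a surjective homomorphism. Its kernel is spanned by the $e_k\otimes e_l$ with $(k,l)\notin E$.

Evaluated at an edge $(i,j)$, condition $(\star)$ asks for a homomorphism $C(E)\to B$ whose composite with $q$ is
$$\mu:f\otimes g\mapsto u_i(f)\,u_j(g).$$
One exists if and only if $\mu$ is a homomorphism that kills $\ker q$. It is then unique, and sends $e_{(k,l)}$ to $u_{ik}u_{jl}$. Finally, $\mu$ is a homomorphism if and only if the images of $u_i$ and $u_j$ commute. ∎

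The identity matrix is an endomorphism over $\mathbb C$, with lift $\mathrm{id}$. We also have three formal properties.

**(A) Change of coefficients.** If $u$ is an endomorphism and $\theta:B\to B'$ is a homomorphism or an antihomomorphism, then $\theta(u)$ is an endomorphism. This holds because (a) and (b) are unchanged when products are reversed. If $\theta$ is a homomorphism, the lift is $(\mathrm{id}\otimes\theta)\beta_u$.

**(B) Composition.** If $u$ and $v$ are endomorphisms, then so is $u\odot v$, with lift $(\beta_u\otimes\mathrm{id})\beta_v$. Indeed, $\alpha_{u\odot v}=(\alpha_u\otimes\mathrm{id})\alpha_v$ is a homomorphism, and for $r=s_*,t_*$, equation (1) gives
$$(\beta_u\otimes\mathrm{id})\beta_v\,r=(\beta_ur\otimes\mathrm{id})\alpha_v=(r\otimes\mathrm{id}\otimes\mathrm{id})\,\alpha_{u\odot v}.$$

**(C) The relations.** A matrix $u$ satisfies (R1)–(R4) if and only if $u$ and $u^t$ are both endomorphisms. Indeed, (R1)–(R3) are exactly (a) and (b) for $u$ and $u^t$. Relation (R4) then holds automatically, since it says that the two lifts send $1$ to $1$.

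**Lemma 2.** *If $\alpha_u$ is an action of a compact quantum group $B$ on $V$, then $S(u)=u^t$.*

*Proof.* The entries of $u$ are projections and its rows are partitions of unity. The coaction axioms say that $\Delta(u)=u\odot u$ and $\varepsilon(u)=I$, so $S(u)=u^{-1}$. Put $c_k=\sum_iu_{ik}$. Orthogonality within rows gives
$$u^tu=u^*u=\operatorname{diag}(c_k),$$
so it suffices to prove that every $c_k$ is $1$.

Since $u^*u$ is positive and invertible, so is each $c_k$. Hence $m_k:=h(c_k)>0$. Applying $h\otimes\mathrm{id}$ to $\Delta(c_k)=\sum_ic_i\otimes u_{ik}$ gives, by (F1),
$$m_k1=\sum_i m_iu_{ik}.$$
All terms are positive, so $m_iu_{ik}\le m_k1$. Multiplying on both sides by the projection $u_{ik}$ gives
$$m_iu_{ik}\le m_ku_{ik}.$$
Summing over $i$ gives $m_k1\le m_kc_k$, so $c_k\ge1$. But $\sum_kc_k=n1$, because each of the $n$ rows sums to $1$. Hence $c_k=1$ for all $k$. ∎

## 4. Proof of the theorem

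**Hopf structure.** By (C), the algebra $A^o$ is presented by (R1)–(R3). These relations have integer coefficients, are invariant under transposition and under reversal of products, and hold for $I$. So the formulas of the theorem define an involution $*$, an antihomomorphism $S$ and a character $\varepsilon$.

By (B), both $X\odot X$ and $X^t\odot X^t$ are endomorphisms. Flipping the tensor factors turns the second into $(X\odot X)^t$, which is therefore an endomorphism by (A). So $\Delta$ exists by (C).

It suffices to check the Hopf $*$-algebra axioms on generators. There the antipode axiom reads $X^tX=XX^t=I$, which follows from (R1), and the other axioms are immediate. The same identity says that $X$ is unitary. By (F2), $A^o$ is unitarizable and $A$ is a compact quantum group.

**The action.** The maps in the theorem are $\alpha=\alpha_X$ and its lift $\beta=\beta_X$. They are therefore homomorphisms satisfying $(\star)$. They preserve $*$, since their coefficients are self-adjoint generators or products of two commuting ones.

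The map $\alpha$ is a coaction by the definitions of $\Delta$ and $\varepsilon$. By (A) and (B), both $(\mathrm{id}\otimes\Delta)\beta$ and $(\beta\otimes\mathrm{id})\beta$ are lifts of $X\odot X$, so they are equal. Likewise $(\mathrm{id}\otimes\varepsilon)\beta$ is the lift of $I$, so it is the identity. Thus $\beta$ is a coaction.

**Universality.** Let $(\alpha',\beta')$ be an action of $B$ on $\mathcal G$, and write $\alpha'=\alpha_u$. By definition, $u$ is an endomorphism over $B^o$ with lift $\beta'$. By Lemma 2 and (A), $u^t=S(u)$ is also an endomorphism. So (C) gives a homomorphism $\phi:A^o\to B^o$ with $\phi(X)=u$.

The entries of $u$ are self-adjoint, so $\phi$ preserves $*$ and extends to $A$. It is a morphism of compact quantum groups because $\Delta(u)=u\odot u$. The equation $(\mathrm{id}\otimes\phi)\alpha=\alpha'$ is equivalent to $\phi(X)=u$, so it holds and determines $\phi$ uniquely. Finally, $(\mathrm{id}\otimes\phi)\beta=\beta'$, since both sides are lifts of $u$.

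**Spectrum.** Characters of $A$ correspond to real matrices $u$ satisfying (R1)–(R3). Relation (R1) says that $u_{ik}=\delta_{i,\sigma(k)}$ for a permutation $\sigma$ of $V$. Relation (R2) says that $(k,l)\in E$ if and only if $(\sigma(k),\sigma(l))\in E$, and (R3) is automatic. Convolution of characters is multiplication of these matrices. So the spectrum is the group $\operatorname{Aut}(\mathcal G)$. ∎

**Remark.** Lemma 2 needs the coproduct: it does not follow from the row relations and invertibility alone. Let $p,p'\in M_2(\mathbb C)$ be distinct, non-orthogonal projections of rank one. Then $p-p'$ is invertible, and hence so is
$$\begin{pmatrix}p&1-p\\ p'&1-p'\end{pmatrix}.$$
Its rows are partitions of unity, but $p+p'\ne1$, so it is not unitary. In the arXiv version of [Wa], the identity $uu^*=I$ is asserted directly after the row relations. A self-contained proof along the earlier route therefore also needs an argument at this point, such as [BSS, Lemma 3.4].

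## References

Statement numbers refer to the arXiv versions where these are listed.

[ABSZ] S. Abramsky, R. S. Barbosa, N. de Silva, O. Zapata, *The quantum monad on relational structures*, arXiv:1705.07310.

[Ba] T. Banica, *Quantum automorphism groups of homogeneous graphs*, J. Funct. Anal. 224 (2005), 243–280.

[BSS] J. Bhowmick, A. Skalski, P. M. Sołtan, *Quantum group of automorphisms of a finite quantum group*, arXiv:1406.0862.

[Bi1] J. Bichon, *Quantum automorphism groups of finite graphs*, Proc. Amer. Math. Soc. 131 (2003), 665–673; arXiv:math/9902029.

[Bi2] J. Bichon, *Algebraic quantum permutation groups*, Asian-Eur. J. Math. 1 (2008), 1–13.

[CDVZ] E. Culf, J. van Dobben de Bruyn, M. Vernooij, P. Zeman, *Existence and nonexistence of commutativity gadgets for entangled CSPs*, arXiv:2509.07835.

[DK] M. S. Dijkhuizen, T. H. Koornwinder, *CQG algebras: a direct algebraic approach to compact quantum groups*, Lett. Math. Phys. 32 (1994), 315–330.

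[Fa] N. Faroß, *Quantum automorphism groups of hypergraphs*, arXiv:2405.09894.

[ScW] S. Schmidt, M. Weber, *Quantum symmetries of graph C\*-algebras*, arXiv:1706.08833.

[So] P. M. Sołtan, *Quantum families of maps and quantum semigroups on finite quantum spaces*, J. Geom. Phys. 59 (2009), 354–368.

[SpW] R. Speicher, M. Weber, *Quantum groups with partial commutation relations*, arXiv:1603.09192.

[VD] A. Van Daele, *The Haar measure on a compact quantum group*, Proc. Amer. Math. Soc. 123 (1995), 3125–3128.

[Wa] S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998), 195–211; arXiv:math/9807091.

[Wo] S. L. Woronowicz, *Compact quantum groups*, in *Symétries quantiques* (Les Houches, 1995), North-Holland, 1998, 845–884.
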